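\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation and conventions}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
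\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\bd}{\mathbf{d}}

\title[Hilbert schemes of points on 3-folds]{On Hilbert schemes of points on 3-folds: Du Val surfaces and tautological sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Zhou's conjecture on the Euler characteristics of tautological sheaves modulo $Q^{10}(1-u)^7(1-v)^7$ for every smooth projective 3-fold. Thus it holds for at most $9$ points, and it holds up to a congruence for any number of points. We show that the conjecture, together with its refinement as a McKay correspondence, follows whenever the Hilbert scheme has rational singularities. We also show that the Hilbert scheme is Gorenstein with rational singularities at every subscheme that lies locally on a Du Val surface.
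\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Exterior powers of tautological sheaves of line bundles on the Hilbert scheme of points on a smooth surface are well understood, by the work of Scala \cite{Sca09}, Wang--Zhou \cite{WZ14} and Krug \cite{Kru18}. On a 3-fold the Hilbert scheme is singular from $4$ points on, and much less is known. A conjecture of Zhou predicts that the Euler characteristics are nevertheless given by the same formula.

Let $X$ be a smooth projective variety. For a line bundle $L$ on $X$, let $L^{[n]}$ be the tautological bundle on $\Hilb^n(X)$, with fiber $H^0(Z,L|_Z)$ at $[Z]$. For vector bundles, put $\Lambda_u E=\sum_i u^i\wedge^iE$ and $\chi(E,F)=\sum_i(-1)^i\dim\Ext^i(E,F)$. We use the form of the conjecture of \cite{WZ14} given in \cite[Conjecture 1.1]{Hu25}.

\begin{conjecture}[Zhou]\label{conj}
If $\dim X\geq 2$ and $K,L$ are line bundles on $X$, then
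\begin{equation}\label{eq-zhou}
1+\sum_{n\geq1}\chi\left(\Lambda_{-v}K^{[n]},\Lambda_{-u}L^{[n]}\right)Q^n
=\exp\Big(\sum_{n\geq1}\chi(\Lambda_{-v^n}K,\Lambda_{-u^n}L)\frac{Q^n}{n}\Big).
\end{equation}
\end{conjecture}

\begin{remark}
For toric 3-folds, Hu \cite[Theorem 1.7]{Hu25} proved \eqref{eq-zhou} modulo $Q^7$, and modulo $Q^8$ assuming a conjecture on equivariant local structures. His proof uses localization and machine computation. The reduction of arbitrary 3-folds to toric ones is in \cite{Hu21}.
\end{remark}

\begin{remark}
The singularity of $\Hilb^4(\mathbb{A}^3)$ was found by Katz \cite{Kat94}. For a smooth 3-fold $X$, Hu \cite[Theorem 1.6]{Hu25} showed that $\Hilb^n(X)$ is normal and Gorenstein for $n\leq7$ and has rational singularities for $n\leq 6$. He asked whether the singularities are rational for $n=7$. Further points with the singularity of Katz were found by linkage in \cite{JRS24}.
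\end{remark}

Our main result extends the known range and also gives information for every $n$.

\begin{theorem}\label{thm-main}
Let $X$ be a smooth projective 3-fold and $K,L$ line bundles on $X$. The two sides of \eqref{eq-zhou} are congruent modulo
\[
Q^{10}(1-u)^7(1-v)^7 .
\]
That is, their coefficients of $Q^n$ are equal for $n\leq9$, and differ by a multiple of $(1-u)^7(1-v)^7$ for all $n$.
\end{theorem}

The congruence says that for all $n$ and $p$, and for $0\leq j\leq 6$, the number
\[
\sum_q(-1)^qq^j\chi\left(\wedge^qK^{[n]},\wedge^pL^{[n]}\right)
\]
has the predicted value, and likewise with the roles of $p$ and $q$ exchanged. The coefficient of $Q^n$ has degree at most $n$ in $u$, so the congruence alone already implies the conjecture modulo $Q^7$.

The proof has a local and a global part. The local part concerns the following class of subschemes.

\begin{definition}
A finite subscheme $Z$ of a smooth 3-fold $X$ is \emph{Du Val} if, at each point $x\in Z$, the ideal of $Z$ in $\widehat{\cO}_{X,x}$ contains the equation of a surface germ that is smooth or has a Du Val singularity.
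\end{definition}

\begin{theorem}\label{thm-local}
Let $X$ be a smooth quasi-projective 3-fold. Every Du Val subscheme $Z\subset X$, of any length $n$, is smoothable, and $\Hilb^n(X)$ is Gorenstein with rational singularities at $[Z]$. For $n\leq9$ every subscheme is Du Val, so the whole scheme $\Hilb^n(X)$ is Gorenstein with rational singularities.
\end{theorem}

In particular, the answer to Hu's question is yes. The global part shows that rational singularities are all that the conjecture needs. Let $\rho\colon\Hilb^n(X)\to X^{(n)}$ be the Hilbert--Chow morphism and $\pi\colon X^n\to X^{(n)}$ the quotient map. Let $L^{\boxplus}=\bigoplus_i p_i^*L$, an $\Sn$-equivariant bundle on $X^n$.

\begin{theorem}\label{thm-mckay}
Let $X$ be a smooth quasi-projective 3-fold, and suppose that $\Hilb^n(X)$ has rational singularities, for example that $n\leq9$. Then for all line bundles $K,L$ and all $p,q$ there is a canonical isomorphism
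\[
R\rho_*\left(\wedge^q(K^{[n]})^\vee\otimes\wedge^pL^{[n]}\right)\cong
\Big(\pi_*\big(\wedge^q(K^{\boxplus})^\vee\otimes\wedge^pL^{\boxplus}\big)\Big)^{\Sn}.
\]
If $X$ is projective, the coefficients of $Q^n$ in \eqref{eq-zhou} agree.
\end{theorem}

The McKay correspondence conjectured in \cite[Section 5.4]{Hu25} is the image of this isomorphism in $K$-theory. Being canonical, the isomorphism is equivariant for any group acting on $(X,K,L)$, such as the torus acting on $\mathbb{A}^3$.

We do not prove Conjecture~\ref{conj} in full. For 3-folds the first case left is $n=10$, where our method misses exactly one type of subscheme (Remark~\ref{rem-ten}). We do not treat higher dimensions.

The paper is organized as follows.
\begin{enumerate}
\item Section~\ref{sec-kleinian} deals with the Hilbert scheme of a Kleinian surface $S$. Its reduced structure is described by Craw and Yamagishi \cite{CY26}, following \cite{CGGS21,Zhe23}. They deduce from Hu's theorem that $\Hilb^n(S)$ is reduced for $n\leq7$. We need reducedness for all $n$, so we give a direct proof.
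\item In Section~\ref{sec-local} we pass from the surface to the 3-fold, in the direction opposite to \cite{CY26}, and prove Theorem~\ref{thm-local}.
\item In Section~\ref{sec-euler} we consider the space of triples $(Z,f,g)$, where $f$ and $g$ are sections of $K$ and $L$ vanishing on $Z$. Its canonical sheaf is locally $\det L^{[n]}$, and its Koszul resolution contains all the bundles in \eqref{eq-zhou}. Grauert--Riemenschneider vanishing then leads to Theorems~\ref{thm-mckay} and~\ref{thm-main}. Reading off the cohomology of bundles from a known resolution reverses the geometric technique of Kempf, Lascoux and Weyman \cite[Chapter 5]{Wey03}; Sam and Snowden \cite{SS24} use this idea for Grassmannians.
\end{enumerate}

\begin{notation}
We work over $\CC$. Varieties are irreducible. Hilbert schemes carry their natural scheme structure, and having rational singularities includes being normal. The \emph{distinct locus} of $\Hilb^n(X)$, $X^{(n)}$ or $X^n$, or of a scheme over one of them, is the open set where the $n$ points are distinct. A finite subscheme is \emph{smoothable} if it lies in the closure of the distinct locus.
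\end{notation}

\section{Hilbert schemes of Kleinian surfaces}\label{sec-kleinian}

Let $\Gamma\subset\mathrm{SL}_2(\CC)$ be finite and $S=\mathbb{A}^2/\Gamma$. We recall the following theorem; its last assertion uses that symplectic singularities are rational and Gorenstein \cite{Bea00}.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.3]{CY26}}]\label{thm-CY}
The scheme $\Hilb^n(S)_{\mathrm{red}}$ is an irreducible normal variety of dimension $2n$ with symplectic singularities. In particular it is Gorenstein with rational singularities.
\end{theorem}

\begin{proposition}\label{prop-reduced}
The scheme $\Hilb^n(S)$ is reduced.
\end{proposition}

For trivial $\Gamma$ this is Fogarty's theorem \cite{Fog68}, so assume $\Gamma\neq1$. Let $R_0,\dots,R_r$ be the irreducible representations of $\Gamma$, with $R_0$ trivial, and let $\delta=(\dim R_i)_i$. Let $\mathsf{Q}$ be the McKay quiver, the double of an affine Dynkin quiver. It has no loops. Let $\Pi$ be its preprojective algebra, with one relation $\mu_i$ at each vertex $i$, graded by path length. By \cite{CBH98},
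\[
\Pi\cong\Big(\CC[x,y]\otimes\End\big(\textstyle\bigoplus_iR_i\big)\Big)^\Gamma,\qquad e_0\Pi e_0=\cO(S).
\]
The matrix trace is a graded linear map
\[
t\colon\Pi\longrightarrow\cO(S)
\]
that kills commutators and is the identity on $e_0\Pi e_0$.

Let $\cR$ be the affine scheme of algebra homomorphisms $\cO(S)\to\mathrm{Mat}_n$, with universal homomorphism $\xi$. Grade $\cO(\cR)$ by giving the entries of $\xi(a)$ the degree of $a$. For a dimension vector $\bd$ with $d_0=n$, restriction of a $\Pi$-module to the vertex $0$ gives a graded homomorphism
\[
r_{\bd}\colon\cO(\cR)\longrightarrow\cO(\Rep(\Pi,\bd)).
\]

\begin{lemma}\label{lem-stable}
If $d_i\geq D$ for all $i\neq0$, then $r_{\bd}$ is injective in degree $D$.
\end{lemma}

\begin{proof}
Let $P$ be the ring of invariants of $\prod_{i\neq0}\GL(d_i)$ in $\cO(\Rep(\mathsf{Q},\bd))$. By Lusztig's theorem \cite[Theorem 1.3]{Lus98}, $P$ is generated by two kinds of functions:
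\begin{enumerate}
\item the matrix entries of the nontrivial paths from $0$ to $0$ that do not meet $0$ in between;
\item the traces of the nontrivial cycles that avoid $0$, taken up to rotation.
\end{enumerate}
These satisfy no relation of degree at most $D$. Indeed, after polarization, distinct monomials in them of degree at most $D$ give disjoint sets of complete contractions, with at most $D$ vector indices at each vertex. Such contractions are linearly independent when $d_i\geq D$.

We can therefore define a linear map $\psi\colon P_{\leq D}\to\cO(\cR)$, multiplicative within this range of degrees, by
\begin{equation}\label{eq-psi}
\psi(\gamma_{ab})=\xi(\bar\gamma)_{ab},\qquad \psi(\tr c)=\tr\xi(t(\bar c))
\end{equation}
on the generators. Here a bar denotes the class in $\Pi$. The first formula holds for every path $\gamma$ from $0$ to $0$, since such a path is a product of paths of the first kind. The second holds for every nontrivial cycle $c$. To see this for a cycle through $0$, rotate it to start at $0$ and use the two properties of $t$.

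The kernel of $P\to\cO(\Rep(\Pi,\bd))$ is generated by the functions $\gamma_{ab}$ and $\tr c$ in which $\gamma$ and $c$ are linear combinations of paths that vanish in $\Pi$ \cite[Theorem 2.3]{CY26}. By \eqref{eq-psi}, $\psi$ kills this kernel in degree $D$.

Now let $F\in\cO(\cR)$ have degree $D$. It is a polynomial in entries of matrices $\xi(a)$. Lifting the elements $a$ to the path algebra gives $\widetilde F\in P_D$ that restricts to $r_{\bd}(F)$ and satisfies $\psi(\widetilde F)=F$. So $r_{\bd}(F)=0$ implies $F=0$.
\end{proof}

Let $\mathsf{C}$ be the affine Cartan matrix and $\epsilon_i$ the $i$-th unit vector. The next lemma is a variant of the reflection isomorphisms of Lusztig, Maffei and Nakajima. These were used to study the scheme structure of quiver varieties by Y.~Zhou \cite{Zho22}.

\begin{lemma}\label{lem-reflection}
If $i\neq0$ and $(\mathsf{C}\bd)_i>0$, then $\ker r_{\bd}=\ker r_{\bd-\epsilon_i}$.
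\end{lemma}

\begin{proof}
Let $V$ be the space at the vertex $i$. Let $W$ be the direct sum of the spaces at the heads of the arrows leaving $i$, and put $m=\dim W$. The hypothesis is $2d_i>m$. Collect the arrows at $i$ into maps $\alpha\colon V\to W$ and $\beta\colon W\to V$, with signs chosen so that $\mu_i=\beta\alpha$.

The scheme $\{\beta\alpha=0\}$ is a variety of complexes, so it is reduced \cite{DCS81}. Its ring $T$ of $\GL(V)$-invariants is therefore reduced, and $T$ is generated by the entries of $A=\alpha\beta$. Hence $T$ is the coordinate ring of the variety
\[
\{A\in\End W\mid A^2=0,\ \operatorname{rank}A\leq d_i\}.
\]
A square-zero endomorphism of $W$ has rank at most $\lfloor m/2\rfloor\leq d_i-1$. So $T$ does not change when $d_i$ is replaced by $d_i-1$.

The other relations $\mu_j$ involve $\alpha$ and $\beta$ only through $A$. Since $\GL(V)$ is linearly reductive,
\[
\cO(\Rep(\Pi,\bd))^{\GL(V)}=\big(T\otimes\CC[\text{entries of the other arrows}]\big)\big/(\mu_j\mid j\neq i).
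\]
Thus this subring is the same for $\bd$ and for $\bd-\epsilon_i$. Paths from $0$ to $0$ also involve $\alpha$ and $\beta$ only through $A$. So $r_{\bd}$ and $r_{\bd-\epsilon_i}$ are the same map into this subring.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-reduced}]
We first show that $r_{n\delta}$ is injective. Fix $D$, and choose $\bd\geq n\delta$ with $d_0=n$ and $d_i\geq D$ for $i\neq0$. The vector $\mathbf{c}=\bd-n\delta$ is supported on the finite Dynkin diagram, where $\mathsf{C}$ is positive definite. If $\mathbf{c}\neq0$, there is thus an $i$ with $c_i>0$ and $(\mathsf{C}\mathbf{c})_i>0$. As $\mathsf{C}\delta=0$, Lemma~\ref{lem-reflection} lets us replace $\bd$ by $\bd-\epsilon_i\geq n\delta$ without changing the kernel. After finitely many steps we reach $n\delta$. By Lemma~\ref{lem-stable}, the kernel is zero in degree $D$.

The scheme $\Hilb^n(S)$ is covered by the open sets $H$ on which given elements $a_1,\dots,a_n\in\cO(S)$ form a basis of $\cO_Z$. For $w\in\CC^n$ put $\varphi=\det(\xi(a_1)w,\dots,\xi(a_n)w)$. Then $(\cR\times\CC^n)_\varphi\cong\GL_n\times H$. By the previous paragraph, its coordinate ring embeds in that of
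\begin{equation}\label{eq-chart}
\big(\Rep(\Pi,n\delta)\times\CC^n\big)_\varphi .
\end{equation}
It remains to show that \eqref{eq-chart} is reduced.

Let $M\subset\Rep(\mathsf{Q},n\delta)\times\CC^n\times(\CC^n)^\vee$ be the scheme defined by $\mu_0+ww^*=0$ and $\mu_i=0$ for $i\neq0$. It is reduced by Gan--Ginzburg \cite[Theorem 3.3.3]{GG06}. Extend $\varphi$ to $M$ by lifting the $a_k$ to the path algebra. A closed point of $M$ corresponds to a $\Gamma$-equivariant solution of $[B_1,B_2]+ww^*=0$. For such a solution, $w^*$ vanishes on $\CC\langle B_1,B_2\rangle w$ by \cite[Lemma 2.9]{Nak99}. Hence $w^*$ vanishes at every closed point of $M_\varphi$, and so it vanishes on the reduced scheme $M_\varphi$. Therefore $M_\varphi$ equals \eqref{eq-chart} as a scheme.
\end{proof}

\section{Local properties of Hilbert schemes}\label{sec-local}

\subsection{Du Val subschemes}
Let $\cO=\CC[[x,y,z]]$, with maximal ideal $\fm$. Call $f\in\fm$ \emph{admissible} if for every $N$ the coset $f+\fm^N$ contains the equation of a smooth or Du Val surface germ. This notion is invariant under changes of coordinates and multiplication by units. An ideal of finite colength that contains an admissible element defines a Du Val subscheme.

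\begin{lemma}\label{lem-jets}
An element $f\in\fm$ is admissible if it has order $1$ or if its quadratic part has rank at least $2$. The closure in $\cO/\fm^5$ of the set of $4$-jets of non-admissible elements has codimension at least $10$.
\end{lemma}

\begin{proof}
We use the splitting lemma and the recognition of simple singularities; see \cite[Section I.2.4]{GLS07}. The case of order $1$ is clear, so let $f\in\fm^2$.

If the quadratic part has rank at least $2$, then $f=xy+g(z)$ in suitable coordinates. This is of type $A$, after adding a high power of $z$ when $g=0$.

If the rank is $1$, then $f=x^2+g(y,z)$ in suitable coordinates, with $g\in(y,z)^3$. Let $g_3$ be the cubic part of $g$. If $g_3$ is neither zero nor the cube of a linear form, then $f$ is of type $D$ or is equivalent to $x^2+y^2z$. The latter becomes of type $D$ after adding a high power of $z$. If $g_3=y^3$ and $z^4$ occurs in $g$, then $f$ is of type $E_6$.

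The remaining cases are conditions on the $4$-jet. The locus $f\in\fm^3$ has codimension $10$. The locus where $f\in\fm^2$ has quadratic part of rank $1$ has codimension $4+3=7$. Within it, $g_3=0$ imposes $4$ more conditions. That $g_3$ is a nonzero cube imposes $2$ more conditions, and the vanishing of the coefficient of $z^4$ is then one further linear condition on the quartic part of $f$.
\end{proof}

\begin{lemma}\label{lem-nine}
Every subscheme of length at most $9$ of a smooth 3-fold is Du Val.
\end{lemma}

\begin{proof}
Let $I\subset\fm$ have colength at most $9$. By Lemma~\ref{lem-jets}, we may assume that $I\subset\fm^2$ and that the quadratic parts of all elements of $I$ have rank at most $1$. These quadratic parts form a vector space of squares, which has dimension at most $1$. So $I+\fm^3$ has colength at least $9$. It follows that $I=(x^2)+\fm^3$ in suitable coordinates. This ideal contains $x^2+y^3+z^3$, which is of type $D_4$.
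\end{proof}

\subsection{From the surface to the 3-fold}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
By Lemma~\ref{lem-nine}, only the assertion about a Du Val subscheme $Z$ remains. \'Etale locally at $[Z]$, the Hilbert scheme is a product over the points of $Z$. The complete local ring of each factor depends only on the corresponding quotient of $\cO$. Being Gorenstein and having rational singularities can be checked on complete local rings, and they pass to products. The same holds for smoothability, which says that the discriminant of the universal algebra is not nilpotent near $[Z]$.

After a formal change of coordinates, we may therefore assume that $X=\mathbb{A}^3$ and $Z\subset S=\{h=0\}$, where $h$ is the standard equation of $\mathbb{A}^2/\Gamma$ (a linear form if $\Gamma=1$).

Let $B$ be the local ring of $\Hilb^n(\mathbb{A}^3)$ at $[Z]$. The subscheme $\Hilb^n(S)$ is the zero scheme of the section of $\cO_X^{[n]}$ induced by $h$. So its local ring is $\overline B=B/J$ for an ideal $J=(h_1,\dots,h_n)$. By Theorem~\ref{thm-CY} and Proposition~\ref{prop-reduced}, $\overline B$ is a Gorenstein domain of dimension $2n$ with rational singularities.

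Since $\Hilb^n(S)$ is irreducible, $Z$ is smoothable, and so $\dim B\geq3n$. Consider the surjection
\[
\overline B[T_1,\dots,T_n]\longrightarrow\operatorname{gr}_JB .
\]
The source is a domain of dimension $3n$, and the target has dimension $\dim B\geq3n$. So the map is an isomorphism, and $h_1,\dots,h_n$ is a regular sequence in $B$. Hence $B$ is Gorenstein.

Finally, Elkik's theorem \cite{Elk78} says that a local ring has rational singularities if its quotient by a nonzerodivisor in the maximal ideal does. Applying it $n$ times completes the proof.
\end{proof}

\section{Euler characteristics of tautological sheaves}\label{sec-euler}

In this section $X$ is a smooth quasi-projective 3-fold, $n$ is arbitrary, and $Y=\Hilb^n(X)$. Let $Y^\circ\subset Y$ be the set of smoothable points at which $Y$ has rational singularities. It is open and irreducible, and it contains every Du Val subscheme by Theorem~\ref{thm-local}.

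For $0\leq a,b\leq n$, put
\begin{align*}
F_{a,b}&=\wedge^a(K^{[n]})^\vee\otimes\wedge^b(L^{[n]})^\vee\otimes\det L^{[n]},\\
G_{a,b}&=\Big(\pi_*\big(\wedge^a(K^{\boxplus})^\vee\otimes\wedge^b(L^{\boxplus})^\vee\otimes\det L^{\boxplus}\big)\Big)^{\Sn}.
\end{align*}
The natural linearization of $\det L^{\boxplus}$ involves the sign character. The two sides in Theorem~\ref{thm-mckay} are $R\rho_*F_{q,n-p}$ and $G_{q,n-p}$. The sheaves $F_{a,b}$ and $G_{a,b}$ are canonically identified on the distinct locus. Each $G_{a,b}$ is reflexive, being a direct summand of the finite pushforward of a vector bundle.

The following lemma is known; see \cite[Proposition 4.1]{Kru18} and \cite[Section 5.4]{Hu25}.

\begin{lemma}\label{lem-orbifold}
If $X$ is projective, the coefficient of $Q^n$ on the right-hand side of \eqref{eq-zhou} is $\sum_{p,q}(-u)^p(-v)^q\chi(G_{q,n-p})$.
\end{lemma}

\begin{proof}
As an equivariant super vector bundle, $\wedge^\bullet(K^{\boxplus})^\vee\otimes\wedge^\bullet L^{\boxplus}$ is the $n$-th external power of $\wedge^\bullet K^\vee\otimes\wedge^\bullet L$. By the K\"unneth formula,
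\[
\bigoplus_{p,q}H^*(G_{q,n-p})\cong\Sym^n\Big(\bigoplus_{p,q}\Ext^*(\wedge^qK,\wedge^pL)\Big),
\]
where $\Ext^i(\wedge^qK,\wedge^pL)$ has parity $i+p+q$. The generating series of the graded superdimensions of these symmetric powers is the right-hand side of \eqref{eq-zhou}.
\end{proof}

\subsection{The canonical sheaf}

\begin{lemma}\label{lem-canonical}
If $\omega_X$ is trivial, then $\omega_{Y^\circ}\cong(\det\cO_X^{[n]})^{-1}|_{Y^\circ}$.
\end{lemma}

\begin{proof}
Let $\theta$ be a volume form on $X$. On the distinct locus of $X^n$, let $e_1,\dots,e_n$ be the idempotent basis of the pullback of $\cO_X^{[n]}$. Since $\dim X$ is odd, both $\theta^{\boxtimes n}$ and $e_1\wedge\dots\wedge e_n$ are alternating. Their product descends to a generator $s$ of $\omega\otimes\det\cO_X^{[n]}$ on the distinct locus of $Y$. As $Y^\circ$ is normal, it suffices to show that $s$ has no zero or pole on the smooth locus of $Y^\circ$.

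This assertion is \'etale local, and changing $\theta$ multiplies $s$ by a unit. Every finite subset of $X$ has a neighborhood with an \'etale map to $\mathbb{A}^3$ that is injective on the subset. So we may assume $X=\mathbb{A}^3$.

Then $Y$ is the scheme-theoretic critical locus of a function on the smooth variety $\mathsf{H}$ of triples of $n\times n$ matrices with a cyclic vector, modulo $\GL_n$ \cite[Proposition 3.1]{BBS13}. The tautological bundle $\mathcal{A}$ on $\mathsf{H}$ restricts to $\cO_X^{[n]}$. The exact sequence
\[
0\longrightarrow\mathcal{E}nd\,\mathcal{A}\longrightarrow(\mathcal{E}nd\,\mathcal{A})^{\oplus3}\oplus\mathcal{A}\longrightarrow T_{\mathsf{H}}\longrightarrow0
\]
gives $\omega_{\mathsf{H}}\cong(\det\mathcal{A})^{-1}$. On the smooth locus of $Y$, the Hessian identifies the normal bundle of $Y$ in $\mathsf{H}$ with its dual. So $(\omega\otimes\det\cO_X^{[n]})^{\otimes2}$ has a nowhere vanishing section $s'$ there.

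The ratio $s^2/s'$ is a unit on the distinct locus. It pulls back to a unit on the complement of a subset of codimension $3$ in $\mathbb{A}^{3n}$, so it is constant. Hence $s$ has no zero or pole.
\end{proof}

\subsection{Pairs of sections}\label{sec-pairs}
Suppose given finite-dimensional spaces $E_K\subset H^0(X,K)$ and $E_L\subset H^0(X,L)$ that surject onto the sections over every subscheme of length at most $4n$. Let $\EE=E_K\times E_L$. The group $\mathbb{G}_m^2$ scales the two factors, and all the constructions below are equivariant. Define
\begin{align*}
\cY&=\{(Z,f,g)\mid f|_Z=0,\ g|_Z=0\}\subset Y\times\EE,\\
\cC&=\{(x_1,\dots,x_n,f,g)\mid f(x_i)=g(x_i)=0\ \text{for all}\ i\}\subset X^n\times\EE .
\end{align*}

The scheme $\cY$ is a subbundle of the trivial bundle $Y\times\EE$, with quotient $K^{[n]}\oplus L^{[n]}$. So $\cO_{\cY}\otimes\det L^{[n]}$ has a Koszul resolution, whose term in homological degree $j$ is
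\begin{equation}\label{eq-koszul-Y}
\bigoplus_{a+b=j}F_{a,b}\boxtimes\cO_{\EE}(-a,-b).
\end{equation}
Here $(-a,-b)$ is a shift of the bigrading.

The scheme $\cC$ is defined by $2n$ equations, so each of its components has dimension at least $\dim\EE+n$. The stratum of $\cC$ on which exactly $k$ of the $x_i$ are distinct has dimension $3k+\dim\EE-2k=\dim\EE+k$. The stratum $k=n$ is smooth and irreducible. Hence $\cC$ is an integral local complete intersection. Put
\[
C=\cC/\Sn\subset X^{(n)}\times\EE,\qquad
\cN=\big((\pi\times\mathrm{id})_*(\cO_{\cC}\otimes\det L^{\boxplus})\big)^{\Sn}.
\]
The sheaf $\cN$ has rank one on the variety $C$. It is a direct summand of the finite pushforward of a line bundle on $\cC$, so it is maximal Cohen--Macaulay on $C$. Taking invariants in the Koszul resolution of $\cO_{\cC}\otimes\det L^{\boxplus}$ gives a resolution of $\cN$ with terms
\begin{equation}\label{eq-koszul-C}
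\bigoplus_{a+b=j}G_{a,b}\boxtimes\cO_{\EE}(-a,-b).
\end{equation}

Let $\sigma\colon\cY\to X^{(n)}\times\EE$ be the proper map induced by $\rho$. Let $U\subset X^{(n)}\times\EE$ be the open set of points $y$ such that the whole fiber $\sigma^{-1}(y)$ lies over $Y^\circ$. It contains the distinct locus.

\begin{proposition}\label{prop-key}
There is a $\mathbb{G}_m^2$-equivariant isomorphism
\[
R\sigma_*\big(\cO_{\cY}\otimes\det L^{[n]}\big)\big|_U\cong\cN|_U .
\]
\end{proposition}

\begin{proof}
The scheme $\cY_U=\sigma^{-1}(U)$ is open in a vector bundle over $Y^\circ$, so it is a variety with rational singularities. The map $\sigma\colon\cY_U\to C\cap U$ is proper, and it is an isomorphism over the distinct locus. So $\cM=\sigma_*(\cO_{\cY_U}\otimes\det L^{[n]})$ is a torsion-free sheaf of rank one on $C\cap U$, identified with $\cN$ on the distinct locus. We show that the higher direct images vanish and that this identification extends to an isomorphism. The extension is then unique, and hence equivariant.

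Both assertions are local on $X^{(n)}$. Every finite subset of $X$ lies in an affine open set on which $K$, $L$ and $\omega_X$ are trivial. So we may assume that $X$ is affine and that these three bundles are trivial.

By adjunction and Lemma~\ref{lem-canonical},
\[
\omega_{\cY_U}\cong\omega_{Y^\circ}\otimes(\det\cO_X^{[n]})^{\otimes2}\cong\det\cO_X^{[n]} .
\]
Let $\nu\colon\widetilde{\cY}\to\cY_U$ be a resolution. Rational singularities give $R\nu_*\omega_{\widetilde{\cY}}=\omega_{\cY_U}$. Grauert--Riemenschneider vanishing for the birational map $\sigma\circ\nu$ then gives $R^i\sigma_*\omega_{\cY_U}=0$ for $i>0$.

The sheaf $\cN$ is generated by the alternating functions on $X^n$, that is, by $\wedge^n\cO(X)$. These also define sections of $\det\cO_X^{[n]}$, and these sections generate that line bundle. The two interpretations agree on the distinct locus. Hence $\cN|_U\subset\cM$ inside their common generic fiber. Since $\cN$ satisfies Serre's condition $S_2$ and $\cM$ is torsion-free, it suffices to prove equality at the points of codimension one in $C\cap U$.

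By the dimension count for $\cC$, the only such point outside the distinct locus is the generic point of the image of the stratum $k=n-1$. Let $y=(x_1+\dots+x_n,f,g)$ be a general closed point of this image. Since $E_K$ and $E_L$ separate first-order neighborhoods of $n$ points, $\{f=g=0\}$ is a smooth curve at each $x_i$. This has two consequences. First, $\cC$ is smooth at the points over $y$, so $C$ is normal at $y$. Second, $\sigma^{-1}(y)$ is a single point, since a finite subscheme of a smooth curve is determined by its cycle.

By Zariski's main theorem, $\sigma$ is an isomorphism onto $C$ near $y$. There $\cM$ is the line bundle $\det\cO_X^{[n]}$, which is generated by $\wedge^n\cO(X)$. So $\cM=\cN$ near $y$.
\end{proof}

\subsection{A McKay correspondence}

\begin{proof}[Proof of Theorem~\ref{thm-mckay}]
The scheme $Y$ is connected \cite{Fog68} and normal, hence irreducible. So $Y^\circ=Y$.

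Suppose first that $X$ is affine. Then spaces $E_K$ and $E_L$ as in Section~\ref{sec-pairs} exist, and $U=X^{(n)}\times\EE$. Take the derived restriction of the isomorphism in Proposition~\ref{prop-key} to $X^{(n)}\times\{0\}$. The differentials of \eqref{eq-koszul-Y} and \eqref{eq-koszul-C} are linear in $(f,g)$, so they vanish at $0\in\EE$. By base change we obtain a bigraded isomorphism
\[
\bigoplus_{a,b}R\rho_*F_{a,b}[a+b](-a,-b)\cong\bigoplus_{a,b}G_{a,b}[a+b](-a,-b)
\]
in the derived category of $X^{(n)}$. Comparing the parts of bidegree $(a,b)$ gives $R\rho_*F_{a,b}\cong G_{a,b}$.

For general $X$, the affine case shows that $R^i\rho_*F_{a,b}=0$ for $i>0$ and that $\rho_*F_{a,b}$ is reflexive. The complement of the distinct locus has codimension $3$ in the normal variety $X^{(n)}$. So the canonical identification of $\rho_*F_{a,b}$ with $G_{a,b}$ on the distinct locus extends to an isomorphism. The last assertion of the theorem follows from Lemma~\ref{lem-orbifold}.
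\end{proof}

\subsection{Any number of points}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\Delta_n(u,v)$ be the coefficient of $Q^n$ in the left-hand side of \eqref{eq-zhou} minus the right-hand side. By Theorems~\ref{thm-local} and~\ref{thm-mckay}, $\Delta_n=0$ for $n\leq9$. We fix an arbitrary $n$ and show that $(1-u)^7(1-v)^7$ divides $\Delta_n$.

\emph{Step 1: Sufficiently ample bundles.} Suppose that $E_K=H^0(X,K)$ and $E_L=H^0(X,L)$ surject onto the sections over every subscheme of length at most $\max(4n,35)$. In particular they generate $4$-jets at every point.

Let $B_K\subset E_K$ be the closure of the set of sections that are non-admissible at some point of their zero locus. By Lemma~\ref{lem-jets}, $B_K$ is a cone of codimension at least $10-3=7$. Define $B_L\subset E_L$ in the same way, and put $B=B_K\times B_L$.

If $(f,g)\notin B$, then one of $f$ and $g$ is admissible along its entire zero locus. So every finite subscheme of $\{f=g=0\}$ is Du Val. By Theorem~\ref{thm-local},
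\begin{equation}\label{eq-in-U}
X^{(n)}\times(\EE\setminus B)\subset U .
\end{equation}

Identify the Grothendieck group of finitely generated bigraded $\cO(\EE)$-modules with $\mathbb{Z}[v^{\pm1},w^{\pm1}]$, by sending $\cO_{\EE}(-a,-b)$ to $v^aw^b$. Let $\mathrm{pr}\colon X^{(n)}\times\EE\to\EE$ be the projection, and put
\[
\kappa=\big[R\mathrm{pr}_*R\sigma_*(\cO_{\cY}\otimes\det L^{[n]})\big]-\big[R\mathrm{pr}_*\cN\big].
\]
By \eqref{eq-koszul-Y}, \eqref{eq-koszul-C} and Lemma~\ref{lem-orbifold},
\[
\kappa=\sum_{a,b}(-v)^a(-w)^b\big(\chi(F_{a,b})-\chi(G_{a,b})\big)=(-w)^n\Delta_n(w^{-1},v).
\]
By Proposition~\ref{prop-key} and \eqref{eq-in-U}, $\kappa$ restricts to zero on $\EE\setminus B$. By the localization sequence for equivariant coherent sheaves, $\kappa$ is an integer combination of classes of bigraded modules $M$ supported on $B$.

For such an $M$, let $M_j$ be the part of degree $j$ in the second grading. It is a finitely generated graded $\cO(E_K)$-module supported on $B_K$. Its Hilbert series therefore has a pole of order at most $\dim E_K-7$ at $v=1$. Equivalently, its class $[M_j]\in\mathbb{Z}[v^{\pm1}]$ is divisible by $(1-v)^7$. Since
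\[
[M]=(1-w)^{\dim E_L}\sum_j[M_j]\,w^j,
\]
the class $[M]$ is divisible by $(1-v)^7$. By symmetry it is also divisible by $(1-w)^7$. Hence $(1-u)^7(1-v)^7$ divides $\Delta_n(u,v)$.

\emph{Step 2: Arbitrary bundles.} Let $H$ be an ample line bundle, and replace $(K,L)$ by $(K\otimes H^m,L\otimes H^m)$ for $m\geq0$. We claim that the coefficients of $\Delta_n$ are polynomials in $m$. For the right-hand side of \eqref{eq-zhou} this is clear.

For the left-hand side, note that $[H]-1$ is nilpotent in $K^0(X)$ and that $E\mapsto E^{[n]}$ is additive. So the Chern characters of $(K\otimes H^m)^{[n]}$ and $(L\otimes H^m)^{[n]}$ are polynomial in $m$. The same then holds for their duals and exterior powers. The claim follows from the Riemann--Roch theorem on the projective scheme $Y$ \cite[Corollary 18.3.1]{Ful98}.

Divisibility by $(1-u)^7(1-v)^7$ is a system of linear conditions on the coefficients of $\Delta_n$. By Step 1 these hold for all large $m$, so they hold for $m=0$.
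\end{proof}

\begin{remark}\label{rem-ten}
The subscheme defined by $\fm^3$ has length $10$ and lies on no Du Val surface. It is the only such subscheme of length $10$. Indeed, by the proof of Lemma~\ref{lem-nine}, any other candidate $I$ is local with Hilbert function $(1,3,5,1)$ and contains an element $f$ with quadratic part $x^2$. Modulo $x$, the cubic parts of the elements of $I\cap\fm^3$ span a space of binary cubics of dimension at least $3$. The cubes of linear forms make up a cone of dimension $2$. So after adding an element of $I\cap\fm^3$ to $f$, the cubic $g_3$ in the proof of Lemma~\ref{lem-jets} lies outside this cone, and $f$ is admissible.
\end{remark}

By Theorem~\ref{thm-mckay}, a positive answer to the following question would give Conjecture~\ref{conj} modulo $Q^{11}$ for all 3-folds.

\begin{question}
Does the scheme $\Hilb^{10}(\mathbb{A}^3)$ have rational singularities at the point defined by $(x,y,z)^3$?
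\end{question}

\end{document}
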